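\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bbm}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dist{dist}
\newcommand{\SU}{\text{SU}}
\newcommand{\U}{\text{U}}
\newcommand{\Gr}{\text{Gr}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\M}{\hat{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title{Phases and moduli spaces of color-adjoint condensates in chiral random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanazawa's chiral random matrix theory for color-adjoint quark-antiquark condensates has been analyzed only for two colors and two flavors, where its phases were located numerically. We determine its microscopic large-$N$ limit for $n$ colors and $n$ flavors, for every $n\geq2$. As the parameter $v$ of the model runs over the real line, exactly $n^2+1$ phases appear, separated by first-order transitions. In general the ground states form a singular space that is larger than one symmetry orbit. We prove that the large-$N$ limit weights the inequivalent ground states with the Liouville measure of a symplectic quotient, and we obtain the quark-mass dependence of the partition function in every phase. For three colors and three flavors there are five phases at $v>0$, two of which have moduli spaces, of dimensions four and eight. We also find the complete phase structure when the numbers of colors and flavors differ by one.
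\end{abstract}
\maketitle

\section{Introduction}

The locking of color to flavor is one of the ways in which QCD can break chiral symmetry. At high density it is caused by diquark pairing and gives the color-flavor-locked (CFL) phase \cite{ARW}. Wetterich suggested that a color-octet quark-antiquark condensate could play a similar role in the vacuum \cite{Wetterich}. For three colors and three flavors such an order parameter has 64 real components, so it is hard to tell which orientation is favored without making an ansatz.

Chiral random matrix theory (RMT) \cite{SV,VW} offers models in which this question has a precise meaning. Models with diquark CFL order were studied in \cite{SY,KanCFL}. In 2020, Kanazawa \cite{Kan} constructed a non-Hermitian chiral RMT whose order parameter is a quark-antiquark condensate in the adjoint representation of both color and flavor. For two colors and two flavors he maximized the large-$N$ weight numerically, found a normal, an ``adjoint CFL'' and a polar phase, and derived the effective theories of the last two. He posed the case of three colors and three flavors as an open problem. We know of no later work on it.

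In this paper we solve that problem, and the corresponding one for any number $n$ of colors and flavors. We use ideas from two other subjects. First, Kanazawa, Kieburg and Verbaarschot found cascades of first-order transitions between Grassmannians in models of three-dimensional fermions \cite{KKV1,KKV2}. The eigenvalue problem that we meet is the hard-constraint limit of the one in Sec.~II\,D of \cite{KKV1}. Second, our ground states correspond to the locally maximally entangled states of quantum information theory, whose existence and moduli dimensions are known \cite{BCI,BLRV}. What is new here is the reduction of the matrix model to these two problems and, above all, the evaluation of the large-$N$ integral. The Grassmannians of \cite{KKV1,KKV2} are symmetry orbits, as are the sets of ground states in \cite{Kan}. Ours are in general neither homogeneous nor smooth. Symmetry does not fix the measure on them, and the usual saddle-point formula does not apply at their singular points.

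Section~\ref{sc:model} recalls the model. In section~\ref{sc:n} we derive the phase structure, the unbroken symmetries and the effective theory for all $n$. The main results are \eqref{eq:phases} and \eqref{eq:main}. Section~\ref{sc:33} works out three colors and three flavors. Section~\ref{sc:uneq} treats numbers of colors and flavors that differ by one, and section~\ref{sc:conc} concludes.

\section{\label{sc:model}The matrix model}

We write the model of \cite{Kan} for $N_c$ colors and $N_f$ flavors and put $d\equiv N_cN_f$. The original model has $N_c=N_f=n$. Let $D_L$ and $D_R$ be independent copies of
\begin{equation}
D=x\,\1_N\otimes\1_{N_c}+iA\otimes\1_{N_c}+i\1_N\otimes V+B^{\mathbb A}\otimes T^{\mathbb A}.
\end{equation}
Here $x$ is real, $A,V,B^{\mathbb A}$ are Hermitian, and the generators of $\U(N_c)$ obey $\Tr(T^{\mathbb A}T^{\mathbb B})=2\delta_{\mathbb{AB}}$. The probability weight is
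\begin{equation}
\exp\Big[-\frac{Nd}{4}x^2-\frac N4\Tr A^2-\frac{NN_f}{4}\Tr V^2-\frac{NN_c}{2}\Tr(B^{\mathbb A}B^{\mathbb A})\Big].
\end{equation}
For real $v$ and $M=\text{diag}(m_f)$ the partition function is
\begin{equation}
Z_N(M,v)=\bigg\langle\prod_{f=1}^{N_f}\det\begin{pmatrix}m_f&D_R+v\\D_L+v&m_f^*\end{pmatrix}\bigg\rangle .
\end{equation}

Following \cite{Kan}, we represent the determinants by quarks $\psi^\alpha_{af}$. For each chirality define the $d\times d$ matrix $J_{bg,af}=\bar\psi^\alpha_{af}\psi^\alpha_{bg}$. The averages over $x,A,V,B$ produce, in this order, the quartic terms
\begin{equation}
\frac1N\Big[\frac1d(\Tr J)^2+\Tr J^2-\frac1{N_f}\Tr(\Tr_FJ)^2-\frac1{N_c}\Tr(\Tr_CJ)^2\Big]
=\frac1{4N}\sum_{A,B}\big[\Tr(J\,T_C^A\otimes T_F^B)\big]^2 ,
\end{equation}
where $\Tr_{C,F}$ are the partial traces over color and flavor and $T^A_{C,F}$ are the traceless generators. A real field $\Omega_{AB}$ with weight $\rme^{-N\Tr\Omega^T\Omega}$ makes the action bilinear. We trade it for
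\begin{equation}
X\equiv\frac{1}{\sqrt2}\big(v+\Omega_{AB}T_C^A\otimes T_F^B\big),\qquad u\equiv\frac{v}{\sqrt2}.
\end{equation}
The matrix $X$ ranges over the affine space
\begin{equation}
\cA=\big\{X=X^\dagger:\ \Tr_CX=N_cu\1,\ \ \Tr_FX=N_fu\1\big\}.
\label{eq:A}
\end{equation}
Integrating out the quarks and writing $M$ for $\1\otimes M$, we have the exact formula
\begin{equation}
Z_N\propto\int_\cA\rmd X_L\int_\cA\rmd X_R\;\rme^{-\frac N2\Tr(X_L^2+X_R^2)}\,
{\det}^N\begin{pmatrix}M/\sqrt2&X_R\\X_L&M^\dagger/\sqrt2\end{pmatrix}.
\label{eq:Z}
\end{equation}
The omitted factor is smooth in $v$ and independent of $M$. At $M=0$ the chiralities decouple, and the ground states of each are the minima on $\cA$ of
\begin{equation}
S(X)=\tfrac12\Tr X^2-\log|\det X|-\tfrac d2 .
\end{equation}

\section{\label{sc:n}Equal numbers of colors and flavors}

In this section $N_c=N_f=n\geq2$ and $d=n^2$. All dimensions of manifolds are real dimensions.

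\subsection{\boldmath Phase structure at large $N$}

We first minimize $S$ on the larger space $\mathcal H=\{X=X^\dagger:\Tr X=du\}$, where only the eigenvalues $x_i$ matter. Suppose that $k$ of them are negative, and set
\begin{equation}
s_k\equiv1-2k/d .
\end{equation}
In each orthant $S$ is a strictly convex function of the $x_i$ that diverges at the boundary and at infinity. It therefore has a unique minimum subject to $\sum x_i=du$. With Lagrange multiplier $2\sinh t$, the minimum obeys $x_i-1/x_i=2\sinh t$, so $x_i=\rme^t$ or $-\rme^{-t}$. The minima in this sector are thus
\begin{equation}
X_P=\rme^t-2\cosh t\;P,\qquad P\in\Gr_k,
\label{eq:XP}
\end{equation}
where $\Gr_k$ is the Grassmannian of orthogonal projectors of rank $k$. The trace condition reads $\sinh t+s\cosh t=u$ with $s=s_k$. The minimal value is $d\,\phi(s_k,u)$, where
\begin{equation}
\rme^{t}=\frac{u+\sqrt{u^2+1-s^2}}{1+s},\qquad
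\phi(s,u)=\sinh^2t+s(\sinh t\cosh t-t).
\label{eq:phi}
\end{equation}
The case $s=-1$ is understood as a limit. For $s=\pm1$ and $\pm u\leq0$ the sector is empty and we put $\phi=\infty$.

The function $\phi$ is the stationary value in $t$ of $2u\sinh t-\sinh^2t-s(t+\sinh t\cosh t)$. Hence
\begin{equation}
\partial_u\phi=2\sinh t,\qquad\partial_s\phi=-(t+\sinh t\cosh t).
\label{eq:der}
\end{equation}
Moreover $t$ has the sign of $u-s$ and decreases strictly with $s$. It follows that $\phi$ decreases with $s$ for $s<u$, vanishes at $s=u$, and increases for $s>u$. The sector $k=0$ wins for $u\geq1$, and $k=d$ wins for $u\leq-1$. For $s_k\leq u\leq s_{k-1}$ only the sectors $k$ and $k-1$ compete. The difference $\phi(s_k,u)-\phi(s_{k-1},u)$ is negative at $u=s_k$ and positive at $u=s_{k-1}$, and by \eqref{eq:der} its derivative is strictly positive. So there is exactly one number $u_k$ with
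\begin{equation}
\phi(s_k,u_k)=\phi(s_{k-1},u_k),\qquad s_k<u_k<s_{k-1}\qquad(k=1,\dots,d),
\label{eq:uk}
\end{equation}
and the derivative of $\min S$ jumps there.

It remains to impose \eqref{eq:A}. The matrix $X_P$ lies in $\cA$ if and only if $P$ belongs to
\begin{equation}
\cV_k\equiv\Big\{P\in\Gr_k:\ \Tr_CP=\Tr_FP=\frac kn\1\Big\}.
\end{equation}
This set is never empty, by the following construction \cite{BCI}. Identify $\CC^n\otimes\CC^n$ with the $n\times n$ matrices. Let $C_1,C_2$ be the shift and clock matrices and put $W_p=C_1^{p_1}C_2^{p_2}$ for $p\in\ZZ_n^2$. The $W_p/\sqrt n$ form an orthonormal basis. Since $W_p$ is unitary, both partial traces of the projector onto it equal $\1/n$. For any $k$-element set $\Lambda\subset\ZZ_n^2$, the projector $P_\Lambda$ onto the span of $\{W_p\}_{p\in\Lambda}$ is therefore in $\cV_k$.

Thus the minimum on $\mathcal H$ is attained on $\cA$. With $v_k\equiv\sqrt2u_k$, $v_0\equiv\infty$ and $v_{d+1}\equiv-\infty$, we have proved that
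\begin{equation}
\boxed{\ \text{for }v_{k+1}<v<v_k\text{ the ground states are exactly the }X_P\text{ with }P\in\cV_k\quad(k=0,\dots,n^2).\ }
\label{eq:phases}
\end{equation}
There are $n^2+1$ phases, and all transitions are of first order. The reflection $X\to-X$ maps $(v,k)$ to $(-v,d-k)$, so from now on we take $k\leq d/2$.

From \eqref{eq:phi} we have $\phi=(u-s)^2-\frac s3(u-s)^3+O((u-s)^4)$. At fixed $(s_k+s_{k-1})/2$ the solution of \eqref{eq:uk} is even in $1/d$, and we find
\begin{equation}
v_k=\sqrt2\Big(1-\frac{2k-1}{n^2}\Big)\Big(1+\frac1{6n^4}\Big)+O(n^{-8}),
\label{eq:vk}
\end{equation}
in accord with Eq.~(38) of \cite{KKV1}. Already for $n=2$ the displayed terms give $v_1\approx1.072$ and $v_2\approx0.357$, the values found numerically in \cite{Kan}.

\subsection{\label{sc:geom}Unbroken symmetries and moduli}

Let $K=\SU(n)_C\times\SU(n)_F$ act on one chirality. Its Lie algebra $\fk$ consists of the matrices $a\otimes\1+\1\otimes b$ with $a,b$ traceless and Hermitian. Let $\mu$ be the orthogonal projection onto $\fk$. Then $\cA=\mathcal H\cap\mu^{-1}(0)$. On the compact K\"ahler manifold $\Gr_k$ the map $\mu$ is a moment map for $K$, and $\cV_k$ is its zero set.

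For $P\in\cV_k$, let $H$ be the stabilizer and write $\fk=\fh\oplus\fh^\perp$. The \emph{slice} $\cN$ is the orthogonal complement in $T_P\Gr_k$ of the complex span of the orbit directions. Split it as $\cN=\cN^H\oplus\cW$, where $\cN^H$ is the subspace fixed by $H$. We use two standard facts about Hamiltonian actions of compact groups on compact connected manifolds \cite{SL}.
\begin{itemize}
\item[(i)] A neighborhood of the orbit of $P$ is equivariantly isomorphic to a neighborhood of the zero section of $K\times_H(\fh^\perp\times\cN^H\times\cW)$. In these coordinates
\begin{equation}
\mu[g,\eta,y,\zeta]=\text{Ad}_g\big(\eta+\mu_\cW(\zeta)\big),
\label{eq:normal}
\end{equation}
where $\mu_\cW:\cW\to\fh$ is the quadratic moment map of the linear action.
\item[(ii)] The points of one orbit type, called principal, form an open dense subset $\cV_k^\circ\subset\cV_k$. The quotient $\cM_k=\cV_k^\circ/K$ is a connected symplectic manifold.
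\end{itemize}
We call $\cM_k$ the moduli space.

Suppose that at some $P\in\cV_k$ the algebra $\fh$ acts trivially on the slice, and let $r$ be the dimension of the orbit of $P$. Near $P$, the set $\cV_k$ is then the manifold $\eta=0$, and all orbits in it have dimension $r$. By (ii), principal orbits have dimension $r$, and
\begin{equation}
\dim\cV_k^\circ=\dim\Gr_k-r,\qquad\dim\cM_k=\dim\Gr_k-2r=2k(d-k)-2r.
\label{eq:dims}
\end{equation}
At a principal point the last number equals $\dim\cN$, while (i) identifies $\cM_k$ locally with $\cN^H$. Hence $\cW=0$ at every principal point.

We now exhibit such a $P$ for every $k$. The case $k=0$ is trivial. In matrix notation the complexified algebra acts as $W\mapsto aW+Wb$, with $a,b$ traceless.

\emph{The case $k=1$.} The range of $P$ is spanned by a unitary matrix. So $\cV_1$ is a single orbit, a diagonal $\SU(n)$ is unbroken, $r=n^2-1$, and the slice is zero. This is the adjoint CFL phase.

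\emph{The case $k=2$.} We recall the normal form of \cite{LS,BLRV}. An orthonormal basis $W_1,W_2$ of the range of $P$ obeys $\sum W_\alpha W_\alpha^\dagger=\sum W_\alpha^\dagger W_\alpha=\frac2n\1$. Make $W_1$ diagonal and nonnegative by a singular value decomposition. Then $W_2$ is normal and commutes with $W_1^2$, hence with $W_1$. Both matrices can therefore be taken diagonal:
\begin{equation}
(W_\alpha)_{ii}=\sqrt{2/n}\;z_{i\alpha},\qquad z_i\in\CC^2,\quad|z_i|=1 .
\label{eq:poly}
\end{equation}
Orthonormality says that the unit vectors $\vec e_i=z_i^\dagger\vec\sigma z_i$ sum to zero. They form a closed equilateral polygon in $\mathbb R^3$.

Take the $\vec e_i$ pairwise distinct. For $i\neq j$, the change of $(W_\alpha)_{ij}$ is proportional to $a_{ij}z_{j\alpha}+b_{ij}z_{i\alpha}$, which is an invertible linear function of $(a_{ij},b_{ij})$. So $\fh$ contains only diagonal pairs, and the slice contains only diagonal deformations. For $n=2$ the slice is zero and $\U(1)^2$ is unbroken; this is the polar phase of \cite{Kan}. For $n\geq3$, a diagonal pair fixes $P$ if and only if $(a_{ii}+b_{ii})z_i=cz_i$ for some $2\times2$ matrix $c$. Three pairwise independent eigenvectors force $c$ to be scalar, so $b=-a$. These pairs generate $\U(1)^{n-1}$. They annihilate all diagonal matrices and hence act trivially on the slice.

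\emph{The case $3\leq k\leq n^2/2$.} Here $n\geq3$ and $k\leq(n-1)^2$. Choose a Young diagram $\Lambda\subset\{0,\dots,n-2\}^2$ with $k$ cells that contains $(0,0)$, $(1,0)$ and $(0,1)$. We claim that $P_\Lambda$ has $\fh=0$.

Suppose not. The space of pairs $(a,b)$ that preserve the range of $P_\Lambda$ is invariant under conjugation by all $W_p$. These conjugations commute, so the space contains a joint eigenvector $(\alpha W_h,\beta W_h)\neq0$ with $h\neq0$. This pair maps $W_p$ to a multiple of $W_{p+h}$. The multiple vanishes for at most one value of
\begin{equation}
f(p)\equiv h_1p_2-h_2p_1\in\ZZ_n ,
\end{equation}
and it must vanish whenever $p\in\Lambda$ and $p+h\notin\Lambda$. Let $\Delta$ be the symmetric difference of $\Lambda$ and $\Lambda+h$. Every point of $\Delta$ differs from such a $p$ by a multiple of $h$. Since $f(h)=0$, the function $f$ is constant on $\Delta$.

If $h_2=0$, then $\Delta$ meets the rows $p_2=0$ and $p_2=1$, because these rows of $\Lambda$ are nonempty proper intervals. There $f=0$ and $f=h_1\neq0$, a contradiction. The case $h_1=0$ is the same.

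Now let $h_1,h_2\in\{1,\dots,n-1\}$. Then $\Delta$ cannot contain two horizontal neighbors. Row $h_2-1$ of $\Lambda+h$ is empty, so that row of $\Lambda$ lies in $\Delta$ and has at most one cell. Row $h_2$ of $\Lambda$ is then contained in $\{(0,h_2)\}$. One of the neighbors $h$ and $h+(1,0)$ in $\Lambda+h$ must lie in $\Lambda$, which forces $h_1\equiv-1$. The constancy of $f$ on $\Delta$ is unchanged under $h\to-h$, so also $h_1\equiv1$. This is impossible for $n\geq3$, and the claim follows.

For $n\geq3$ the results, per chirality, are as follows. The moduli dimensions agree with \cite{BLRV}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$k=0$&$k=1$&$k=2$&$3\leq k\leq n^2/2$\\\hline\hline
Generic unbroken group (connected part)&$K$&$\SU(n)$&$\U(1)^{n-1}$&trivial\\\hline
Nambu-Goldstone modes, $r$&$0$&$n^2-1$&$2n^2-n-1$&$2n^2-2$\\\hline
Moduli, $\dim\cM_k$&$0$&$0$&$2n-6$&$2k(n^2-k)-4(n^2-1)$\\\hline
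\end{tabular}
\end{center}

\subsection{The measure on the ground states}

Fix $v$ inside phase $k$. Our task is to find the limit of the probability measure proportional to $\rme^{-NS}\rmd X$ on $\cA$. We regard $\Gr_k$ as a submanifold of $\mathcal H$ through \eqref{eq:XP}, which only rescales its metric and $\mu$. Decompose a fluctuation $Y$ into blocks along the positive and negative eigenspaces of $X_P$. The Hessian of $S$ is
\begin{equation}
Q(Y)=\Tr Y^2+\Tr(X_P^{-1}Y)^2=(1+\rme^{-2t})\Tr Y_{++}^2+(1+\rme^{2t})\Tr Y_{--}^2 .
\end{equation}
Its kernel is exactly $T_P\Gr_k$. On $\mathcal H$ the action takes its minimum $S_*$ only on $\Gr_k$ and grows quadratically at infinity. Hence there is a $c>0$ with
\begin{equation}
S(X)-S_*\geq c\,\dist(X,\Gr_k)^2\qquad(X\in\mathcal H).
\label{eq:coer}
\end{equation}

Consider first the principal points. There $\cW=0$, so \eqref{eq:normal} gives $T_P\cV_k=T_P\Gr_k\cap\ker\mu$. This is the kernel of $Q$ on the tangent space of $\cA$. Laplace's method thus applies on compact subsets of $\cV^\circ_k$. It gives the factor $\rme^{-NS_*}N^{-q/2}$, with $q\equiv\dim\cA-\dim\cV_k^\circ$, times the Riemannian measure of $\cV_k^\circ$ with the density
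\begin{equation}
\int_{\mathcal E_1}\rmd Y_1\int_{\mathcal E_2}\rmd Y_2\;\delta\big(\mu(Y_1+Y_2)\big)\,\rme^{-Q(Y_2)/2}.
\end{equation}
Here $\mathcal E_1$ is the orthogonal complement of $T_P\cV_k$ in $T_P\Gr_k$, and $\mathcal E_2$ is the space of traceless block-diagonal matrices.

The map $\mu$ sends $\mathcal E_1$ bijectively onto $\fh^\perp$. Its adjoint sends $L\in\fh^\perp$ to the off-diagonal part of $L$, whose norm is $\|[L,P]\|$. Its Jacobian is therefore a constant times the volume of the orbit $K\cdot P$. The $Y_1$ integral gives the inverse of this Jacobian. What remains is the integral of $\rme^{-Q/2}$ over the orthogonal complement of $\fh$ in $\mathcal E_2$.

This last integral does not depend on $P$. That is clear if $\fh=0$ or if $\cV_k$ is one orbit. In the remaining case $k=2$, $n\geq3$, every $L\in\fh$ satisfies $LP=0$, so $\fh$ is a subspace of fixed dimension in the eigenspace of $Q$ with eigenvalue $1+\rme^{-2t}$.

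The principal points thus carry the measure $\rmd\!\vol(P)/\vol(K\cdot P)$. Its projection to $\cM_k$ is the Riemannian volume of the quotient. The horizontal space $\cN$ is a complex subspace, so this volume is the Liouville measure. We define
\begin{equation}
\nu_k\equiv(\text{normalized Liouville measure on }\cM_k)\times(\text{invariant probability measure on each orbit}).
\label{eq:nu}
\end{equation}
For $k\geq3$ the coarea formula gives the equivalent form $\rmd\nu_k\propto\delta(\mu(P))\,\rmd P$, with $\rmd P$ the $\U(d)$-invariant measure. The next subsection shows that the normalization is finite and that no weight collects at the other points.

\subsection{Singular ground states}

On the closed set $\Sigma=\cV_k\setminus\cV_k^\circ$ the Hessian can have extra zero modes, and such points could dominate the integral. Related limits of symplectic volumes are discussed in \cite{MW}. We give a direct estimate.

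Let $\Sigma_\delta$ be the $\delta$-neighborhood of $\Sigma$ in $\Gr_k$. For $B\subset\Gr_k$ put
\begin{equation}
\rho(B)\equiv\limsup_{\epsilon\to0}\;\epsilon^{-r}\vol\big(B\cap\{|\mu|\leq\epsilon\}\big).
\end{equation}
Call $B$ \emph{tame} if $\rho(B)<\infty$ and $\rho(B\cap\Sigma_\delta)\to0$ as $\delta\to0$. Subsets and finite unions of tame sets are tame. We show that every point has a tame neighborhood, so that $\Gr_k$ is tame by compactness.

This is obvious for points outside $\cV_k$. At principal points it follows from $|\mu|=|\eta|$ and $\dim\fh^\perp=r$. For $P\in\Sigma$ we use induction on the dimension of $H$ and then on its number of components. In the model (i) we may use the measure induced by the Haar and Lebesgue measures, since it is comparable to the Riemannian one on compact sets.

Let $B$ be a small box $|\eta|,|y|,|\zeta|\leq\ell$, and let $B_0$ be the part of it with $|\eta|\geq\ell/4$ or $|\zeta|\geq\ell/2$. The dilation
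\begin{equation}
\theta:(\eta,y,\zeta)\mapsto(\eta/4,\,y,\,\zeta/2)
\end{equation}
multiplies $\mu$ by $1/4$ and volumes by $2^{-\gamma}$, where $\gamma=2\dim\fh^\perp+\dim\cW$. The compact sets $\theta^jB_0$, $j\geq0$, cover $B$ up to a null set. A zero of $\mu$ in one of them has $\eta=0$ and $\zeta\neq0$, so its stabilizer is conjugate to a proper subgroup of $H$. By induction each $\theta^jB_0$ is tame. In particular $\vol(B_0\cap\{|\mu|\leq\epsilon\})\leq C\epsilon^r$ for all $\epsilon>0$, and scaling gives
\begin{equation}
\epsilon^{-r}\vol\big(\theta^jB_0\cap\{|\mu|\leq\epsilon\}\big)\leq C\,2^{-j(\gamma-2r)}.
\label{eq:series}
\end{equation}
Since $\dim\Gr_k=\gamma+\dim\cN^H$, equation \eqref{eq:dims} yields $\gamma-2r=\dim\cM_k-\dim\cN^H$. This number is positive. Indeed, the principal points near $P$ have $\zeta\neq0$, and both $y$ and the invariant $|\zeta|$ can be varied freely among them. The bounds \eqref{eq:series} are therefore summable, uniformly in $\epsilon$, and $B$ is tame.

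Next we transfer the estimate to $\cA$. Let $\mathcal T_\epsilon$ be the set of $X\in\cA$ with $\dist(X,\Gr_k)\leq\epsilon$ and $\dist(X,\Sigma)\leq\delta$. Thicken it by the ball of radius $\epsilon$ in $\fk$, which is the normal space of $\cA$ in $\mathcal H$. For small $\epsilon$ the result lies in the normal tube of radius $2\epsilon$ over $\Sigma_{2\delta}\cap\{|\mu|\leq3\epsilon\}$. Hence
\begin{equation}
\epsilon^{\dim\fk}\vol_\cA(\mathcal T_\epsilon)\leq C\epsilon^{\dim\mathcal H-\dim\Gr_k}\vol\big(\Sigma_{2\delta}\cap\{|\mu|\leq3\epsilon\}\big),
\end{equation}
with $C$ independent of $\delta$. By \eqref{eq:dims}, this says $\limsup_{\epsilon\to0}\epsilon^{-q}\vol_\cA(\mathcal T_\epsilon)\leq C'\rho(\Sigma_{2\delta})$. From \eqref{eq:coer} we obtain
\begin{align}
\limsup_{N\to\infty}N^{q/2}\!\!\int_{\dist(X,\Sigma)\leq\delta}\!\!\rmd X\,\rme^{-N(S-S_*)}
&\leq\limsup_{N\to\infty}N^{q/2}\int_0^\infty\!\rmd\epsilon\;2cN\epsilon\,\rme^{-cN\epsilon^2}\vol_\cA(\mathcal T_\epsilon)\notag\\
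&\leq C''\rho(\Sigma_{2\delta}).
\end{align}
The right side is finite and vanishes as $\delta\to0$. We conclude that the normalized measure $\rme^{-NS}\rmd X$ on $\cA$ converges weakly to $\nu_k$.

\subsection{Effective theory in an arbitrary phase}

We now restore the masses, with $\M\equiv\sqrt NM$ fixed. The integrand of \eqref{eq:Z} is the $N$th power of a Gaussian times a polynomial. That product converges to its massless form uniformly and in $L^1$, so the complement of a small neighborhood of $\cV_k\times\cV_k$ is exponentially suppressed. Inside the neighborhood the massless integrand has constant sign. The masses multiply it by
\begin{equation}
{\det}^N\Big(\1-\frac1{2N}\M X_L^{-1}\M^\dagger X_R^{-1}\Big)\ \longrightarrow\ \exp\Big[-\frac12\Tr(\M X_L^{-1}\M^\dagger X_R^{-1})\Big],
\end{equation}
and the convergence is uniform. By \eqref{eq:XP},
\begin{equation}
X_P^{-1}=w-2\cosh t\,\tilde P,\qquad w\equiv u-2\sinh t,\qquad\tilde P\equiv P-k/d .
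\end{equation}
Terms linear in $\tilde P$ drop out of the trace because $\Tr_C\tilde P=0$. Let $G\equiv\M^\dagger\M$, an $n\times n$ matrix. For every $n\geq2$, every $\M$ and $v_{k+1}<v<v_k$, we arrive at our second main result:
\begin{equation}
\boxed{\begin{gathered}
\mathcal Z_k\equiv\lim_{N\to\infty}\frac{Z_N(\M/\sqrt N,v)}{Z_N(0,v)}
=\rme^{-\frac n2w^2\Tr G}\int\rmd\nu_k(P_L)\,\rmd\nu_k(P_R)\;\rme^{-2\Phi\cosh^2t},\\
\Phi\equiv\Tr(\M\tilde P_L\M^\dagger\tilde P_R).
\end{gathered}}
\label{eq:main}
\end{equation}
Here $t$ is the elementary function \eqref{eq:phi} at $s=s_k$.

The first terms of the mass expansion can be found in all phases at once. Write $\tilde P=p_{AB}T^A\otimes T^B$, so that $\Phi=2p^L_{AB}\,p^R_{AC}\Tr(\M T^B\M^\dagger T^C)$. Since $\Tr\tilde P^2=k(d-k)/d$, invariance under $K$ gives
\begin{equation}
\langle p_{AB}\rangle=0,\qquad\langle p_{AB}\,p_{CD}\rangle=\frac{k(d-k)}{4d(d-1)^2}\,\delta_{AC}\delta_{BD}.
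\end{equation}
The completeness relation of the generators then yields
\begin{equation}
\log\mathcal Z_k=-\frac n2w^2\Tr G+\frac{2k^2(d-k)^2\cosh^4t}{d^2(d-1)^3}\Big[\Big(1+\frac1{n^2}\Big)(\Tr G)^2-\frac2n\Tr G^2\Big]+O(\M^6).
\label{eq:exp}
\end{equation}

\subsection{Effective theory of the adjoint CFL and polygon phases}

For $k=1$ we have $\Phi=|\Tr(\M U)|^2/n^2-\Tr G/n^3$, with $U$ Haar distributed. Hence
\begin{equation}
\mathcal Z_1=\rme^{-\xi'\Tr G}\int_{\U(n)}\rmd U\,\rme^{-\xi|\Tr(\M U)|^2},\qquad
\xi=\frac{2\cosh^2t}{n^2},\quad\xi'=\frac n2w^2-\frac\xi n .
\label{eq:Z1}
\end{equation}
For $n=2$ this is the effective theory of \cite{Kan}, whose coefficients are now explicit: $\xi_1=-w^2$ and $\xi_2=-\frac14\cosh^2t$. For general $n$ we linearize the exponent with one complex Gaussian variable and absorb its phase in $U$. The remaining group integral is known \cite{BRT,JSV}:
\begin{equation}
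\int_{\U(n)}\rmd U\,\exp\Big(i\sum_fx_f\,\text{Re}\,U_{ff}\Big)=\frac{\det[2^jj!\,x_f^jJ_j(x_f)]}{\det[x_f^{2j}]},
\end{equation}
where $J_j$ is the Bessel function, $f=1,\dots,n$ and $j=0,\dots,n-1$. For arbitrary masses we obtain the one-dimensional integral
\begin{equation}
\mathcal Z_1=\rme^{-\xi'\Tr G}\int_0^\infty\rmd y\;\rme^{-y}\,
\frac{\det[2^jj!\,x_f^jJ_j(x_f)]}{\det[x_f^{2j}]}\bigg|_{x_f=2\sqrt{\xi y}\,|\hat m_f|},
\end{equation}
with coinciding masses understood as limits.

For $k=2$ and $n\geq3$ we use \eqref{eq:poly}. The symplectic form of $\Gr_2$ pulls back to a multiple of $\sum_i\rmd z_i^\dagger\wedge\rmd z_i$, that is, of the sum of the area forms of the $\vec e_i$. This is the standard form on polygon space \cite{KM}. The orbit of $P$ determines the polygon up to rotation and relabeling, as one sees by factoring $\det(c_1W_1+c_2W_2)$. So $\nu_2$ is obtained by drawing a polygon with the weight
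\begin{equation}
\delta^3\Big(\sum_i\vec e_i\Big)\prod_i\rmd\vec e_i
\end{equation}
and applying a Haar-distributed element of $K$.

For $k=n=2$ we have $\sinh t=u$ and $\tilde P=\frac12(\vec a\cdot\vec\sigma)\otimes(\vec b\cdot\vec\sigma)$, with uniform unit vectors $\vec a,\vec b$. At $\M=\hat m\1$, equation \eqref{eq:main} gives $\mathcal Z_2=\rme^{-v^2|\hat m|^2}\text{Shi}(y)/y$ with $y=(2+v^2)|\hat m|^2$. This extends the $v=0$ formula of \cite{Kan} to the whole polar phase.

\section{\label{sc:33}Three colors and three flavors}

\subsection{\boldmath Phase structure at large $N$}

For $n=3$ there are ten phases. The five at $v>0$ are listed below. The boundaries are defined exactly by \eqref{eq:uk}, and the decimals are those of the displayed terms of \eqref{eq:vk}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$&4&3&2&1&0\\\hline\hline
$v$&$(0,\,0.315)$&$(0.315,\,0.630)$&$(0.630,\,0.945)$&$(0.945,\,1.260)$&$(1.260,\,\infty)$\\\hline
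Generic unbroken group (connected part)&trivial&trivial&$\U(1)^2$&$\SU(3)$&$\SU(3)^2$\\\hline
Nambu-Goldstone modes&16&16&14&8&0\\\hline
Moduli&8&4&0&0&0\\\hline
\end{tabular}
\end{center}
As for every odd $n$, the point $v=0$ is itself a first-order transition.

There are two ways to lock color to flavor. Up to sign they are related by a rotation when $n=2$, but for $n=3$ they belong to different phases. With $\lambda^A$ the Gell-Mann matrices, phase 1 has $\tilde P=\frac16\lambda^A\otimes(\lambda^A)^T$, which is the index structure of Wetterich's condensate \cite{Wetterich}. The structure that motivated \cite{Kan}, $\tilde P=-\frac14\lambda^A\otimes\lambda^A$, corresponds to the projector onto antisymmetric tensors. It is a ground state of phase 3.

\subsection{\boldmath Effective theory of the phase $k=3$}

The measure $\nu_3$ has a simple description in terms of Vinberg's normal form for three qutrits (see \cite{BLTV}). For a unit vector $z\in\CC^3$ set
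\begin{equation}
P_z=\sum_{j\in\ZZ_3}|\chi_j\rangle\langle\chi_j|,\qquad|\chi_j\rangle=\sum_{l\in\ZZ_3}z_l\,|j+l\rangle\otimes|j-l\rangle .
\end{equation}
The $\chi_j$ are orthonormal and both partial traces of $P_z$ equal $\1$, so $P_z\in\cV_3$. The map $z\mapsto P_z$ is holomorphic on $\mathbb{CP}^2$ and pulls the symplectic form back to a positive multiple of the Fubini-Study form.

The space $\cV_3/K$ is the quotient of $\Gr_3$ in the sense of geometric invariant theory \cite{Kirwan}. By \eqref{eq:dims} it is an irreducible projective surface. The induced morphism from $\mathbb{CP}^2$ is not constant, because orbits in $\cV_3$ are isotropic. A nonconstant morphism from $\mathbb{CP}^2$ is finite, so this one is surjective and has constant degree on a dense Zariski-open set. Therefore $\nu_3$ is the distribution of $gP_zg^\dagger$, with $z$ uniform on the unit sphere and $g$ Haar distributed in $K$. The $\SU(3)$-symmetric state $-\frac14\lambda^A\otimes\lambda^A$ is the point $z=(0,1,-1)/\sqrt2$. It has weight zero at large $N$.

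The moduli first affect the partition function at order $\M^6$. Take $\M=\hat m\1$, so that $\Phi=4|\hat m|^2p^L_{AB}p^R_{AB}$. The invariant symmetric tensors of rank three on $\mathbf8\otimes\mathbf8$ are spanned by $d_{ABC}d_{A'B'C'}$ and $f_{ABC}f_{A'B'C'}$, whose squared norms are $(40/3)^2$ and $24^2$. Let $\Gamma$ denote transposition of the flavor indices, and put $\tau=\Tr\tilde P^3$ and $\kappa=\langle\Tr(\tilde P^\Gamma)^3\rangle$. Since $\Tr(\lambda^A\lambda^B\lambda^C)=2(d_{ABC}+if_{ABC})$, the contractions of $\langle p^{\otimes3}\rangle$ with the two tensors are $(\kappa\pm\tau)/8$. Thus
\begin{equation}
\langle\Phi^3\rangle=|\hat m|^6\Big[\frac{9(\kappa+\tau)^2}{1600}+\frac{(\kappa-\tau)^2}{576}\Big].
\end{equation}
For $k=3$ we have $\tau=2/3$. On the span of the vectors $|i\rangle\otimes|i-a\rangle$ with $a$ fixed, $P_z^\Gamma$ is a circulant matrix. Its nine eigenvalues are therefore
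\begin{equation}
\sum_lz_l\,\bar z_{a-l}\,\rme^{2\pi ib(2l-a)/3},\qquad a,b\in\ZZ_3 .
\end{equation}
Each is the expectation value in $z$ of a Hermitian involution with trace one. It is thus distributed as $1-2y$, where $y$ has the density $2(1-y)$ on $[0,1]$. This gives
\begin{equation}
\kappa=9\int_0^1\rmd y\;2(1-y)\Big(\frac23-2y\Big)^3=-\frac8{15},\qquad\langle\Phi^3\rangle=\frac{13}{5000}|\hat m|^6 .
\end{equation}
Combining this with \eqref{eq:exp} and writing $x=|\hat m|^2\cosh^2t$, we find
\begin{equation}
\log\mathcal Z_3=-\frac92w^2|\hat m|^2+\frac{x^2}{8}-\frac{13}{3750}x^3+O(x^4).
\end{equation}
A sigma model on the orbit of $-\frac14\lambda^A\otimes\lambda^A$ alone would have $\kappa=-7/3$ and the cubic coefficient $-1/24$, about twelve times too large in magnitude.

\section{\label{sc:uneq}Unequal numbers of colors and flavors}

For $N_c\neq N_f$ the minimum on $\mathcal H$ need not be attained on $\cA$. We determine the phases for $N_c=n+1$ and $N_f=n\geq2$, so that $d=n(n+1)$. The minimization problem is unchanged if color and flavor are exchanged. Let $u>0$, and let $S_k$ be the minimum of $S$ over the matrices in $\cA$ with $k$ negative eigenvalues.

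A rank-$k$ projector with scalar partial traces is obtained by tracing out the last factor of a locally maximally entangled state in $\CC^{N_c}\otimes\CC^{N_f}\otimes\CC^k$. By Theorem~1.2 and Sec.~2.3 of \cite{BLRV}, such a state exists if $kd-k^2-N_c^2-N_f^2+2\geq-2$, and also for $k=2$ with the present $N_c,N_f$. For $3\leq k\leq d-3$ the left side of the inequality is at least $d-8\geq-2$. Hence $S_k=d\,\phi(s_k,u)$ for $k=0$ and for $2\leq k\leq d/2$. Sectors with $k>d/2$ lie above $S_{d/2}$ by \eqref{eq:der}.

Only $k=1$ needs a new argument. The negative eigenvector $\chi$ has Schmidt rank at most $n$, so it is orthogonal to $\mathcal R=e\otimes\CC^n$ for some unit color vector $e$. By \eqref{eq:A}, the trace of $X$ over $\mathcal R$ is $nu$. On $\chi^\perp$ the matrix $X$ is positive, and $S$ is strictly convex on positive matrices. Average $X$ over the unitary groups of $\mathcal R$ and of its complement in $\chi^\perp$. This lowers $S$ unless it leaves $X$ unchanged. The averaged matrix equals $u$ on $\mathcal R$. Its other $n^2$ eigenvalues have mean $u$, and one of them is negative. It follows that
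\begin{equation}
S_1=n^2\phi(\hat s,u)+n\,\phi(1,u),\qquad\hat s\equiv1-2/n^2 .
\end{equation}
The bound is attained exactly when $n$ colors form an adjoint CFL state with the flavors and the remaining color does not condense.

Since $s_2<\hat s<1$, equation \eqref{eq:der} shows that every difference $S_k-S_{k-1}$ with $1\leq k\leq d/2$ has a positive derivative in $u$. Call its zero $u_k$. For $k\geq3$ we have $s_k<u_k<s_{k-1}$ as before. The point $u_1\in(\hat s,1)$ is the first transition of the model with $n$ colors and $n$ flavors. The difference $S_2-S_1$ is negative at $u=s_2$. It is positive at $u=u_1$, where $S_1=d\,\phi(\hat s,u_1)<d\,\phi(s_2,u_1)$. Thus
\begin{equation}
u_1>u_2>s_2>u_3>\dots>u_{d/2}>0 .
\end{equation}
Including negative $v$, all $N_cN_f+1$ sectors occur in order, separated by first-order transitions.

For three colors and two flavors there are four phases at $v\geq0$. The normal phase ends at the same point $v\approx1.072$ as for two colors. Just below it, two colors are locked to flavor and the third is a spectator.

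\section{\label{sc:conc}Conclusions}

We have determined the large-$N$ phases of the chiral RMT of \cite{Kan} for every $n$, which settles the three-color problem posed there. The model has $n^2+1$ phases, labeled by the number of negative eigenvalues of $X$. In each phase the microscopic partition function is given by \eqref{eq:main}. The integral runs over the Nambu-Goldstone modes and over a moduli space with its Liouville measure, and ground states of enhanced symmetry carry no extra weight. Moduli are absent for $n=2$ and first appear for $n=3$.

Several questions remain. We have not treated the windows of width $1/N$ around the transitions, the effective theory for $N_c\neq N_f$, or the phases for $|N_c-N_f|\geq2$. Our statements concern the matrix model, where the moduli arise because $S$ depends only on the spectrum of $X$. A generic $K$-invariant perturbation should lift them, and it would be interesting to see which ground states realistic interactions select.

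\end{document}
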